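\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\ol}{\overline}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Meromorphic Szeg\H{o} Functions: A Short Proof]
{A Short Proof of Simon's Theorem on Meromorphic Szeg\H{o} Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Simon's theorem that the Verblunsky coefficients of a
measure on the unit circle have a complete asymptotic series in exponentials
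exactly when $D(z)^{-1}$ continues analytically across the circle and
meromorphically to the plane, and the measure has no singular part. The proof
includes the relation between rates and poles, and it works in any disk and for
poles of any order. It rests on a known multilinear series for $\alpha_n$ in the
Fourier coefficients of $\bar D/D$, which we derive directly from orthogonality.
Each term of this series takes exponentials to exponentials, so no asymptotic
expansion of the orthogonal polynomials is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our subject is a theorem of Simon \cite{Sim} about orthogonal polynomials on the
unit circle; for the general theory, see \cite{OPUC1}. Write
$\bbD_\rho=\{z\mid\abs{z}<\rho\}$ for $0<\rho\le\infty$, and $\bbD=\bbD_1$. Let
\begin{equation}\label{1.1}
d\mu=w(\theta)\,\frac{d\theta}{2\pi}+d\mu_{\mathrm s}
\end{equation}
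be a probability measure on $\partial\bbD$ with infinite support and singular part
$d\mu_{\mathrm s}$. When $\log w$ is integrable (the Szeg\H{o} condition), one has
the Szeg\H{o} function
\begin{equation}\label{1.2}
D(z)=\exp\biggl(\int\frac{e^{i\theta}+z}{e^{i\theta}-z}\,\log w(\theta)\,
\frac{d\theta}{4\pi}\biggr),\qquad z\in\bbD,
\end{equation}
whose boundary values satisfy $\abs{D}^2=w$ a.e. The monic orthogonal polynomials
$\Phi_n$ and their reversals $\Phi_n^*(z)=z^n\,\ol{\Phi_n(1/\bar z)}$ determine the
Verblunsky coefficients $\alpha_n\in\bbD$ through
\begin{equation}\label{1.3}
\Phi_{n+1}=z\Phi_n-\bar\alpha_n\Phi_n^*,\qquad
\Phi_{n+1}^*=\Phi_n^*-\alpha_nz\Phi_n.
\end{equation}
Following \cite{Sim}, we will compare the two functions
\begin{equation}\label{1.4}
S(z)=1-\sum_{n=0}^\infty\alpha_nz^{n+1},\qquad
r(z)=\ol{D(1/\bar z)}\,D(z)^{-1}.
\end{equation}
The earlier work that bears on ours is as follows.

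\begin{itemize}
\item[A.] Nevai--Totik \cite{NT} showed that $\alpha_n$ decays exponentially if and
only if
\begin{equation}\tag{NT}\label{NT}
d\mu_{\mathrm s}=0,\quad \log w\in L^1,\quad
\text{and $D^{-1}$ is analytic near $\ol{\bbD}$},
\end{equation}
and that $S$ and $D^{-1}$ then have the same radius of convergence, $R$.

\item[B.] Barrios--L\'opez--Saff \cite{BLS} matched a single leading exponential in
$\alpha_n$ with a single simple pole of $D^{-1}$.

\item[C.] Simon \cite{OPUC1} continued $r-S$ analytically out to radius $R^2$.
Deift--\"Ostensson \cite{DO} and Mart\'inez-Finkelshtein--McLaughlin--Saff
\cite{MFMS} reached $R^3$.

\item[D.] Simon \cite{Sim} proved that, given \eqref{NT}, $S$ is meromorphic in the
plane if and only if $D^{-1}$ is. He also proved that every pole of either function
is a product $\lambda_1\bar\lambda_2\lambda_3\cdots\lambda_m$, $m$ odd, formed from
poles $\lambda_i$ of the other.

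\item[E.] There is an exact series for $\alpha_n$ in terms of $r$. In \cite{MFMS} it
is a sum of iterated Cauchy transforms, obtained by Riemann--Hilbert methods. For
real $\alpha_n$, Bingham--Inoue--Kasahara \cite[Theorem~2.1]{BIK} obtained it from
prediction theory in just the form used below. It is the Neumann series for
equations of Marchenko type, which in this setting go back to Geronimo--Case
\cite{GC}; see also \cite{GKPY}.
\end{itemize}

Our purpose is to give a short proof of D. The proof in \cite{Sim}, the only one we
know of, constructs expansions of $\Phi_n(z)$ and $\Phi_n^*(z)$ to all orders. It
does so by a coupled induction, with error bounds uniform in $z$ on shrinking disks,
and it is written out for simple poles. Our observation is that E makes all of this
unnecessary. The series involves only numerical sequences, one inequality bounds all
its terms, and each term visibly takes exponentials to exponentials with the product
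rates of D. Multiple poles require no extra work.

The series itself is not new, but we prove it here in half a page, using neither
Riemann--Hilbert analysis nor prediction theory. From \cite{Sim} we take the idea of
a bootstrap that gains a factor $R^2$ at each step, together with an argument on
smallest poles. We run both in the opposite direction, starting from $D$ rather than
from $\alpha$. Simon also suggested there that some form of Born series should lie
behind his argument. None of the results A--E is assumed below.

Section~\ref{s2} derives the series and Section~\ref{s3} illustrates it.
Section~\ref{s4} states the main theorems and reduces them to one continuation
result, which is proved in Section~\ref{s5}.

\section{The Series and the $R^3$ Result}\label{s2}

We begin with the easy half of A, with its usual proof. It uses two textbook facts
\cite[Section~1.7]{OPUC1}: $\Phi_n^*$ has no zeros in $\ol{\bbD}$, and the
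probability measures proportional to $\abs{\Phi_n^*(e^{i\theta})}^{-2}d\theta$
converge weakly to $d\mu$ (the Bernstein--Szeg\H{o} approximation).

\begin{lemma}[Nevai--Totik]\label{L2.1}
If $\limsup\abs{\alpha_n}^{1/n}\le R^{-1}<1$, then \eqref{NT} holds and $D^{-1}$ is
analytic in $\bbD_R$.
\end{lemma}

\begin{proof}
Since $\abs{\Phi_n}=\abs{\Phi_n^*}$ on $\partial\bbD$, \eqref{1.3} gives
\[
0<\prod_{j=0}^\infty(1-\abs{\alpha_j})\le\abs{\Phi_n^*}\le
\prod_{j=0}^\infty(1+\abs{\alpha_j})\equiv C
\]
on $\partial\bbD$, and so on $\ol{\bbD}$ by the maximum principle. Thus
$\abs{\Phi_n(z)}\le C\abs{z}^n$ for $\abs{z}\ge1$. By \eqref{1.3}, $\Phi_n^*$
converges uniformly on each circle $\abs{z}=t$ with $1\le t<R$, and so inside it.
The limit $f$ is analytic in $\bbD_R$ and has no zeros in $\ol{\bbD}$. Hence $d\mu$
is a multiple of $\abs{f}^{-2}d\theta$, and by \eqref{1.2}, $D^{-1}$ is a multiple
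of $f$.
\end{proof}

Now assume \eqref{NT}. Then $D^{-1}$ has no zeros in $\ol{\bbD}$, because a zero on
$\partial\bbD$ would make $w$ nonintegrable. So for some $\delta>0$, the factor
$\ol{D(1/\bar z)}$ in $r$ is analytic and nonvanishing in $\abs{z}>1-\delta$. Define
$\beta_n$ by the Laurent expansion of $r$ near $\partial\bbD$, and let $B$ collect
the positive powers:
\begin{equation}\label{2.1}
r(z)=-\sum_{n=-\infty}^\infty\beta_nz^{n+1},\qquad
B(z)=-\sum_{n=0}^\infty\beta_nz^{n+1}.
\end{equation}
Then $B$ is analytic near $\ol{\bbD}$, and $r-B$ is analytic in $\abs{z}>1-\delta$.
Therefore, for $1<\rho\le\infty$,
\begin{equation}\label{2.2}
\text{$B$ is meromorphic in $\bbD_\rho$ if and only if $D^{-1}$ is, with the same
poles.}
\end{equation}
It remains to compare the sequences $\alpha$ and $\beta=\{\beta_n\}_{n\ge0}$.

For $x\in\ell^1$, let $\norm{x}_n=\sum_{k\ge n}\abs{x_k}$. For odd $m$ and
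$x^1,\dots,x^m\in\ell^1$, let
\begin{equation}\label{2.3}
[x^1,\dots,x^m]_n=\sum_{k_1,\dots,k_{m-1}\ge0}
x^1_{n+h_1}\,\ol{x^2_{n+h_2}}\,x^3_{n+h_3}\cdots x^m_{n+h_m},
\end{equation}
where every second factor is conjugated and
\[
h_i=1+k_{i-1}+k_i,\qquad k_0=-1,\qquad k_m=0.
\]
We write $[x]^{(m)}_n$ when all $m$ arguments equal $x$; thus $[x]^{(1)}_n=x_n$. The
bracket is additive in each argument. The $h_i$ are nonnegative and determine the
$k_i$, so
\begin{equation}\label{2.4}
\bigl|[x^1,\dots,x^m]_n\bigr|\le\norm{x^1}_n\cdots\norm{x^m}_n.
\end{equation}

\begin{theorem}[cf.\ \cite{BIK,MFMS}]\label{T2.2}
Assume \eqref{NT}. If $n$ is so large that $\norm{\beta}_n<1$, then
\begin{equation}\label{2.5}
\alpha_n=\beta_n+[\beta]_n^{(3)}+[\beta]_n^{(5)}+\cdots.
\end{equation}
\end{theorem}

\begin{proof}
We work on $\partial\bbD$ and put $d=D/D(0)$, so that $r=\bar d/d$. Since
$\Phi_{n+1}^*=z^{n+1}\,\ol{\Phi_{n+1}}$ is orthogonal to $z,\dots,z^{n+1}$ in
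$L^2(d\mu)$, these powers are missing from the Fourier series of
$\abs{d}^2\Phi_{n+1}^*$. As $d$ and $d^{-1}$ are analytic near $\ol{\bbD}$, we can
write
\begin{equation}\label{2.6}
\abs{d}^2\,\Phi_{n+1}^*=\bar d\,\bar a+z^{n+2}\,d\,b
\end{equation}
with $a=\sum_{k\ge0}a_kz^k$ and $b=\sum_{k\ge0}b_kz^k$ analytic near $\ol{\bbD}$.
Divide the conjugate of \eqref{2.6} by $d$, and divide \eqref{2.6} itself by
$z^{n+2}d$. Since $\Phi_{n+1}^*(0)=1$ and $\Phi_{n+1}(0)=-\bar\alpha_n$, we get
\begin{align}
a+z^{-n-2}\,r\,\bar b&=\ol{d\,\Phi_{n+1}^*}=1+\cdots,\label{2.7}\\
b+z^{-n-2}\,r\,\bar a&=\ol{z\,d\,\Phi_{n+1}}=-\alpha_nz^{-1}+\cdots,\label{2.8}
\end{align}
where the dots stand for lower powers of $z$.

For a bounded sequence $x=\{x_k\}_{k\ge0}$, set
\[
(Hx)_j=\sum_{k\ge0}\beta_{n+1+j+k}\,\bar x_k\qquad(j\ge-1),
\]
and let $Hx$ denote the sequence of entries with $j\ge0$. By \eqref{2.1}, the
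coefficient of $z^j$ in $z^{-n-2}r\bar a$ is $-(Ha)_j$, and likewise for $b$. Compare
the coefficients of $z^j$, $j\ge0$, in \eqref{2.7} and \eqref{2.8}, and then those of
$z^{-1}$ in \eqref{2.8}. With $e=(1,0,0,\dots)$, the result is
\begin{equation}\label{2.9}
a=e+Hb,\qquad b=Ha,\qquad\alpha_n=(Ha)_{-1}.
\end{equation}
On $\ell^\infty$, the conjugate-linear map $H$ has norm at most $\norm{\beta}_n<1$.
So $a=e+H^2a$ gives $a=e+H^2e+H^4e+\cdots$. Insert this in the last equation of
\eqref{2.9}. Written out, $(H(H^{m-1}e))_{-1}$ is $[\beta]^{(m)}_n$, and \eqref{2.5}
follows.
\end{proof}

\begin{remark}
If $D^{-1}$ is analytic in $\bbD_R$ and $1<s<R$, then $\norm{\beta}_n=O(s^{-n})$. So
\eqref{2.4} and \eqref{2.5} give $\alpha_n=\beta_n+O(s^{-3n})$. This contains the
other half of A and the $R^3$ result of C.
\end{remark}

\section{An Example}\label{s3}

The following case, also discussed in \cite[Section~3]{Sim}, shows how \eqref{2.5}
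creates new poles. It is not used in the proofs.

\begin{example}[One nontrivial moment]\label{E3.1}
Let $0<q<1$, $d\mu_{\mathrm s}=0$, and $D(z)=(1-qz)/\sqrt{1+q^2}$. Then
$r(z)=(1-q/z)/(1-qz)$, so $\beta_n=-(1-q^2)q^{n+1}$ for $n\ge0$. Each sum in
\eqref{2.3} is geometric, and
\begin{equation}\label{3.1}
[\beta]_n^{(m)}=-(1-q^2)\,q^{m(n+2)-1}.
\end{equation}
Thus $D^{-1}$ has the single pole $q^{-1}$, while the term of degree $m$ in
\eqref{2.5} gives $S$ a pole at $q^{-m}$. The terms add up to the known value
$\alpha_n=-(1-q^2)q^{n+1}/(1-q^{2n+4})$.
\end{example}

For $q=1$, the function $D^{-1}=\sqrt2/(1-z)$ is still meromorphic in the plane, but
by Lemma~\ref{L2.1}, $\alpha_n$ cannot decay exponentially. Poles on $\partial\bbD$
must therefore be excluded. This is understood in \cite{Sim}, where exponential
decay is a standing assumption, and we make it explicit in Theorem~\ref{T4.1}.

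\section{The Main Results and Their Reduction}\label{s4}

\begin{definition}
A sequence $x_n$ has an \emph{asymptotic series with error $\rho^{-n}$} if there are
finitely many distinct $\lambda_j$ with $1<\abs{\lambda_j}<\rho$, called its
\emph{rates}, and nonzero polynomials $p_j$, such that
\begin{equation}\label{4.1}
\limsup_{n\to\infty}\,\Bigl|x_n-\sum_jp_j(n)\lambda_j^{-n}\Bigr|^{1/n}\le\rho^{-1}.
\end{equation}
The series is \emph{complete} if this can be done for every $\rho\in(1,\infty)$.
\end{definition}

The functions $\sum_np(n)\lambda^{-n}z^n$, with $p$ a polynomial, are exactly the
linear combinations of $(1-z/\lambda)^{-k}$, $k\ge1$. So \eqref{4.1} says that
$\sum x_nz^n$ is meromorphic in $\bbD_\rho$ with poles precisely at the $\lambda_j$.
In particular, $\alpha_n$ has a complete asymptotic series if and only if $S$ is
meromorphic in the plane with no poles in $\ol{\bbD}$, and the rates are then the
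poles of $S$.

For $X\subset\{z\mid\abs{z}>1\}$ and odd $k$, put
\begin{equation}\label{4.2}
\bbG_k(X)=\{\lambda_1\bar\lambda_2\lambda_3\cdots\lambda_m\mid
\text{$m\ge k$ odd},\ \lambda_i\in X\},\qquad\bbG(X)=\bbG_1(X).
\end{equation}
Substituting such products into one another gives another such product, so
\begin{equation}\label{4.3}
\bbG_k(\bbG(X))=\bbG_k(X).
\end{equation}

The main theorem combines Theorems~4.1 and 4.4 of \cite{Sim}.

\begin{theorem}[Simon]\label{T4.1}
For a probability measure $d\mu$ on $\partial\bbD$ with infinite support, the
following are equivalent:
\begin{itemize}
\item[(a)] $\alpha_n$ has a complete asymptotic series.
\item[(b)] $d\mu_{\mathrm s}=0$, the Szeg\H{o} condition holds, and $D^{-1}$ is
meromorphic in the plane with no poles on $\partial\bbD$.
\end{itemize}
In that case, the set $T$ of rates and the set $P$ of poles of $D^{-1}$ satisfy
\begin{equation}\label{4.4}
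T\subset\bbG(P),\qquad P\subset\bbG(T).
\end{equation}
\end{theorem}

Both (a) and (b) imply \eqref{NT}, the first by Lemma~\ref{L2.1}. So
Theorem~\ref{T4.1} is the case $\rho=\infty$ of

\begin{theorem}\label{T4.2}
Assume \eqref{NT} and let $1<\rho\le\infty$. Then $S$ is meromorphic in $\bbD_\rho$
if and only if $D^{-1}$ is. In that case, the sets $T$ and $P$ of their respective
poles in $\bbD_\rho$ satisfy \eqref{4.4}.
\end{theorem}

Both directions come from the following result, which we prove in Section~\ref{s5}.

\begin{theorem}\label{T4.3}
Assume \eqref{NT} and let $1<R\le\rho\le\infty$. Suppose $B$ is analytic in $\bbD_R$
and meromorphic in $\bbD_\rho$, and let $P$ be its set of poles in $\bbD_\rho$. Then
$S-B$ is meromorphic in $\bbD_{R^2\rho}$, with all its poles there in $\bbG_3(P)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T4.2} given Theorem~\ref{T4.3}]
By \eqref{2.2}, we may replace $D^{-1}$ by $B$. Fix $R\in(1,\rho)$ such that $B$ is
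analytic in $\bbD_R$. If $B$ is meromorphic in $\bbD_\rho$, then so is $S=B+(S-B)$.
Conversely, suppose $S$ is meromorphic in $\bbD_\rho$. Let $\sigma$ be the largest
element of $[R,\rho]$ for which $B$ is meromorphic in $\bbD_\sigma$. Then
$B=S-(S-B)$ is meromorphic in the disk of radius $\min(\rho,R^2\sigma)$, which
forces $\sigma=\rho$.

Since the poles of $S-B$ lie in $\bbG_3(P)$,
\begin{equation}\label{4.5}
T\subset P\cup\bbG_3(P)=\bbG(P),\qquad P\subset T\cup\bbG_3(P).
\end{equation}
Suppose $P\setminus\bbG(T)$ is nonempty. Poles do not accumulate in $\bbD_\rho$, so
this set has a point $\lambda$ of least modulus. By \eqref{4.5},
$\lambda\in\bbG_3(P)$. The points of $P$ from which $\lambda$ is formed have smaller
modulus than $\lambda$, so they lie in $\bbG(T)$. By \eqref{4.3},
$\lambda\in\bbG(T)$, a contradiction.
\end{proof}

\begin{remarks}
1. If $\bbG(Q)=Q$, then \eqref{4.4} shows that $T\subset Q$ if and only if
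$P\subset Q$. This is Theorem~4.5 of \cite{Sim}.

2. By \eqref{4.3} and \eqref{4.4}, $\bbG_k(P)=\bbG_k(T)$ for every odd $k$. So in
Theorem~\ref{T4.3}, $r-S$ is meromorphic in $1-\delta<\abs{z}<R^2\rho$ with poles in
$\bbG_3(T)$. By Lemma~\ref{L2.1}, one may take $R^{-1}=\limsup\abs{\alpha_n}^{1/n}$.
With $\rho=R^{2\ell-1}$, Theorems~\ref{T4.2} and \ref{T4.3} then give Theorem~4.6 of
\cite{Sim}.
\end{remarks}

The same argument yields Simon's criterion for a pole to be present
\cite[Theorem~4.8]{Sim}, although the results above do not depend on it.

\begin{theorem}\label{T4.4}
In the setting of Theorem~\ref{T4.3}, let $T$ be the set of poles of $S$ in
$\bbD_\rho$. Suppose that $\abs{z_0}<R^2\rho$, that $z_0\notin\bbG_5(T)$, and that
$z_0=\lambda_1\bar\lambda_2\lambda_3$ for exactly one ordered triple from $T$
\textup{(}so that $\lambda_1=\lambda_3$\textup{)}. Then $r-S$ has a pole at $z_0$.
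\end{theorem}

\section{The $R^2\rho$ Result}\label{s5}

The products in \eqref{4.2} enter through the following fact.

\begin{lemma}\label{L5.1}
Let $m$ be odd and let $x^i_n=p_i(n)\lambda_i^{-n}$, where $p_i$ is a polynomial and
$\abs{\lambda_i}>1$. Then there is a polynomial $p$ with
\begin{equation}\label{5.1}
[x^1,\dots,x^m]_n=p(n)\,(\lambda_1\bar\lambda_2\lambda_3\cdots\lambda_m)^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
Take the exponential on the right of \eqref{5.1} out of \eqref{2.3}. The remaining
summand is the product of the $p_i(n+h_i)\lambda_i^{-h_i}$, alternately conjugated.
This is a polynomial in $n$ of degree at most $\sum\deg p_i$, and its coefficients
decay exponentially in $k_1+\dots+k_{m-1}$. Summing each coefficient gives $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4.3}]
Pick $1<s<R$ and $s\le t<\rho$. Removing the principal parts of
$\sum_{n\ge0}\beta_nz^n$ at its finitely many poles in $\abs{z}\le t$, we can write
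$\beta=u+v$ with
\begin{equation}\label{5.2}
u_n=\sum_{\lambda\in P,\ \abs{\lambda}\le t}p_\lambda(n)\lambda^{-n},\qquad
\norm{v}_n=O(t^{-n}),
\end{equation}
where the $p_\lambda$ are nonzero polynomials. Each of $\norm{\beta}_n$,
$\norm{u}_n$, and $\norm{v}_n$ is $O(s^{-n})$.

Fix an odd $M\ge3$ with $s^M\ge t$. By \eqref{2.4}, the terms of \eqref{2.5} of
degree above $M$ add up to $O(s^{-(M+2)n})$, which is $O((s^2t)^{-n})$. In the terms
of degree $3,5,\dots,M$, substitute $\beta=u+v$ and expand. By \eqref{2.4} again,
every bracket that contains a $v$ is $O((s^2t)^{-n})$. Hence
\begin{equation}\label{5.3}
\alpha_n-\beta_n=[u]_n^{(3)}+[u]_n^{(5)}+\dots+[u]_n^{(M)}+O\bigl((s^2t)^{-n}\bigr).
\end{equation}
By Lemma~\ref{L5.1}, the brackets here are finite sums of terms $p(n)\Lambda^{-n}$
with $\Lambda\in\bbG_3(P)$. So
\[
S(z)-B(z)=1-\sum_{n=0}^\infty(\alpha_n-\beta_n)z^{n+1}
\]
is the sum of a rational function with poles in $\bbG_3(P)$ and a function analytic
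in $\bbD_{s^2t}$. Now let $s\uparrow R$ and $t\uparrow\rho$.
\end{proof}

This completes the proof of Theorems~\ref{T4.1} and \ref{T4.2}.

\begin{proof}[Proof of Theorem~\ref{T4.4}]
Recall that $\bbG_k(P)=\bbG_k(T)$. By \eqref{4.5}, $P$ and $T$ differ only by points
of $\bbG_3(T)$. No such point occurs in a triple from $P\cup T$ with product $z_0$,
since $z_0\notin\bbG_5(T)$. So the hypotheses also hold with $P$ in place of $T$.

Choose $s$ and $t$ above with $s^2t>\abs{z_0}$. Then
$\abs{\lambda_i}\le\abs{z_0}/R^2<t$, and exactly one of the terms $p(n)\Lambda^{-n}$
in \eqref{5.3} has $\Lambda=z_0$. Let $c_i$ be the leading coefficient of
$p_{\lambda_i}$, and let $N=\sum_i\deg p_{\lambda_i}$. The coefficient of $n^N$ in
this $p$ is
\[
c_1\bar c_2c_3\sum_{k_1,k_2\ge0}
\lambda_1^{-k_1}\bar\lambda_2^{-1-k_1-k_2}\lambda_3^{-1-k_2}
=\frac{c_1\bar c_2c_3\,\lambda_1\bar\lambda_2}
{(\lambda_1\bar\lambda_2-1)(\bar\lambda_2\lambda_3-1)}\ne0.
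\]
So $S-B$ has a pole at $z_0$, and therefore so does $r-S$.
\end{proof}

\end{document}
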